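\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\LPA}{\mathscr{L}_{\PA}}
\newcommand{\form}{\textnormal{Form}}
\newcommand{\dom}{\textnormal{dom}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\set}[2]{\lbrace #1 \mid #2 \rbrace}
\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}

\title{Full satisfaction classes, definability, and renaming of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Wcisło's theorem that any subset of a countable recursively saturated model of Peano Arithmetic can be defined, without parameters, from a suitable full satisfaction class. The original proof builds the class in infinitely many stages directed by the given set. We construct just one satisfaction class and obtain all the required classes from it by permuting the variables. As in the original, the classes are regular and the defining formula does not depend on the set.
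\end{abstract}

\section{Introduction}

A full satisfaction class on a model of Peano Arithmetic, $\PA$, is a relation between formulae and assignments which obeys Tarski's clauses at every formula of the model, standard or not. A countable nonstandard model carries such a relation exactly when it is recursively saturated: sufficiency is due to Kotlarski, Krajewski, and Lachlan \cite{kkl}, and necessity to Lachlan \cite{lachlan}. Enayat and Visser \cite{ev} later proved the existence theorem by compactness and elementary chains, and Schmerl \cite{schmerl} recast their argument in terms of kernels of digraphs.

Tarski's clauses leave much freedom at nonstandard formulae, and this freedom can be used to store information. Smith \cite{smith} showed that if $(M,A)$ is countable and recursively saturated, then $A$ is the extension of a formula of $M$ under some full satisfaction class. Wcisło \cite{wcislo}, motivated by results of Kossak \cite{kossak} on partial inductive classes, proved that \emph{every} subset $A$ of a countable recursively saturated $M \models \PA$ is definable without parameters in $(M,S)$ for some full satisfaction class $S$.

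In Wcisło's proof, the fact that $a \in A$ is recorded by letting $S$ misjudge a long block of quantifiers placed in front of a sentence associated with $a$. The elements of $M$ are treated one at a time. Each stage extends a partial satisfaction class by a new Enayat--Visser construction, which keeps quantifier blocks correct at all the other formulae, and then returns to $M$ by chronic resplendence. The closest later work known to us is that of Abdul-Quader and Łełyk \cite{aql}, who characterise the sets definable by certain fixed pathologies, repeated quantifiers among them. Their construction also has infinitely many stages, each with an appeal to chronic resplendence.

In this article, we remove the set $A$ from the construction of the satisfaction class. Call a variable $v$ faulty if some sentence $\forall v \ldots \forall v \ (v=v)$ is evaluated as false. We build one class whose faulty variables are exactly those of odd index. Tarski's clauses are indifferent to the names of variables, so we may then interchange $v_{2x}$ and $v_{2x+1}$ for all $x$ in a set $X$, provided that the bounded parts of $X$ are finite. The resulting class defines $X$, and every subset of a countable model is the projection of such an $X$.

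Thus the stages, the chronic resplendence, and the control of quantifier blocks at arbitrary formulae all disappear. What remains is one basic Enayat--Visser chain, which we give in full, and one application of resplendence to a single sentence. We do not assume any theorem on satisfaction classes, not even their existence.

Several ingredients are borrowed. Recording a set by errors on quantifier blocks is Wcisło's idea, and the chain is that of Enayat and Visser. Trivial sentences of nonstandard length with the wrong truth value go back to \cite{kkl}, and coding a countable set along a cofinal sequence is folklore. It is also well known that a satisfaction class need not respect the renaming of bound variables. Our contribution is the observation that this failure of invariance can do all of the coding.

\section{Preliminaries}

\subsection{Arithmetic}

The language $\LPA$ has symbols for zero, successor, addition, and multiplication. Formulae are built from equations using $\neg, \vee, \wedge, \exists, \forall$. We use the usual arithmetisation of syntax, for which see \cite{kaye}. By $\tuple{a,b}$ we denote Cantor's pairing function, so $\tuple{a,b} \geq b$.

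Let $M \models \PA$. All syntactic notions below are taken in the sense of $M$.
\begin{itemize}
\item The variables are $v_i$ for $i \in M$, and $\form(M)$ is the set of formulae. The \df{depth} of a formula is the maximal nesting of connectives and quantifiers in it.
\item An \df{assignment} is a coded function from a set of variables into $M$. By $P(M)$ we denote the set of pairs $(\phi,\alpha)$, where $\phi$ is a formula and $\alpha$ is an assignment defined at least on the free variables of $\phi$.
\item For assignments $\alpha,\beta$, we write $\beta \sim_v \alpha$ if $\dom(\beta) \supseteq \dom(\alpha) \cup \{v\}$ and $\beta$ agrees with $\alpha$ on $\dom(\alpha) \setminus \{v\}$.
\item The value of a term $t$ under $\alpha$ is $t^{\alpha}$. The sentence $\phi[\alpha]$ arises from $\phi$ by replacing each free variable $v$ with the numeral for $\alpha(v)$.
\item A set $X \subseteq M$ is \df{piecewise coded} if $X \cap [0,d]$ is definable in $M$, with parameters, for every $d \in M$.
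\end{itemize}

A model $M$ is \df{resplendent} if every sentence with new relation symbols, and possibly parameters from $M$, which holds in an expansion of an elementary extension of $M$ holds in an expansion of $M$ itself. Apart from compactness and the elementary chain theorem, we quote only the following result (see \cite{bs}, or \cite{kaye}, Theorem 15.7).

\begin{theorem}[Barwise--Schlipf, Ressayre] \label{th_resplendence}
Countable recursively saturated models of $\PA$ are resplendent.
\end{theorem}

\subsection{Satisfaction classes}

Our notions of a full satisfaction class and of regularity are those of \cite{wcislo}. It is convenient to regard Tarski's clauses as an operation on arbitrary sets of pairs.

\begin{definition}
For $S \subseteq P(M)$, let $S^+$ consist of those $(\phi,\alpha) \in P(M)$ for which one of the following holds:
\begin{enumerate}
\item $\phi$ is $s=t$, and $s^{\alpha} = t^{\alpha}$.
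\item $\phi$ is $\neg\psi$, and $(\psi,\alpha) \notin S$.
\item $\phi$ is $\psi_0 \vee \psi_1$ (respectively, $\psi_0 \wedge \psi_1$), and $(\psi_j,\alpha) \in S$ for some (respectively, each) $j<2$.
\item $\phi$ is $\exists v \psi$ (respectively, $\forall v \psi$), and $(\psi,\beta) \in S$ for some (respectively, each) $\beta \sim_v \alpha$.
\end{enumerate}
Two subsets of $P(M)$ \df{agree at} $\phi$ if they contain the same pairs of the form $(\phi,\alpha)$. The set $S$ is \df{compositional at} $\phi$ if $S$ and $S^+$ agree at $\phi$. It is a \df{full satisfaction class} if $S = S^+$.
\end{definition}

The behaviour of $S^+$ at $\phi$ depends only on the behaviour of $S$ at the direct subformulae of $\phi$.

\begin{definition}
We write $(\phi,\alpha) \simeq (\phi',\alpha')$ if $\phi[\alpha] = \eta(\bar{s})$ and $\phi'[\alpha'] = \eta(\bar{t})$ for some formula $\eta$ and some coded sequences $\bar{s},\bar{t}$ of closed terms whose corresponding entries have equal values. A set $S \subseteq P(M)$ is \df{regular} if it is invariant under $\simeq$.
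\end{definition}

Regularity allows one to pass between satisfaction classes and truth predicates. A reader who does not need it may skip the next lemma and ignore regularity throughout.

\begin{lemma} \label{lem_regular}
Formulae in $\simeq$-related pairs have the same depth. If $S$ is regular, then so is $S^+$.
\end{lemma}

\begin{proof}
Let $\eta,\bar{s},\bar{t}$ witness $(\phi,\alpha) \simeq (\phi',\alpha')$. Substitution affects only terms, so $\phi,\phi',\eta$ have the same depth and the same main symbol. If they are equations, the corresponding sides of $\phi$ and $\phi'$ have equal values under $\alpha$ and $\alpha'$. If the main symbol is a connective, the direct subformulae of $\eta$ witness that the corresponding direct subformulae of $\phi$ and $\phi'$, paired with $\alpha$ and $\alpha'$, are $\simeq$-related.

Finally, suppose that $\phi,\phi',\eta$ are $Qv\psi, Qv\psi', Qv\zeta$. For each $\beta \sim_v \alpha$ there is $\beta' \sim_v \alpha'$ with $\beta'(v) = \beta(v)$, and conversely. For any two such assignments $(\psi,\beta) \simeq (\psi',\beta')$, as witnessed by $\zeta$ with the numeral for $\beta(v)$ substituted for $v$ on both sides.

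In each case, the regularity of $S$ shows that $(\phi,\alpha) \in S^+$ iff $(\phi',\alpha') \in S^+$.
\end{proof}

\section{Renaming of variables and definability}

This section is devoted to the following theorem.

\begin{theorem}[Wcisło] \label{th_main}
Suppose that $M \models \PA$ is countable and recursively saturated. Then every $A \subseteq M$ is definable without parameters in $(M,S)$ for some regular full satisfaction class $S$. The defining formula depends neither on $M$ nor on $A$.
\end{theorem}

For $i,c \in M$, define formulae $\eps_{i,c}$ by recursion in $M$:
\begin{displaymath}
\eps_{i,0} := (v_i = v_i), \qquad \eps_{i,c+1} := \forall v_i \, \eps_{i,c}.
\end{displaymath}
We say that $v_i$ is \df{faulty} for a set $S \subseteq P(M)$ if $(\eps_{i,c+1},\emptyset) \notin S$ for some $c \in M$.

\begin{lemma}[Existence of faulty variables] \label{lem_odd}
Every nonstandard resplendent model of $\PA$ has a regular full satisfaction class whose faulty variables are exactly the $v_i$ with $i$ odd.
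\end{lemma}

We prove this lemma in Section \ref{sec_odd}. First we show how to move the faulty variables around.

Let $X \subseteq M$ be piecewise coded. Let $\pi = \pi_X$ be the involution which interchanges $v_{2x}$ and $v_{2x+1}$ for each $x \in X$ and fixes all other variables. It acts on terms and formulae by renaming all occurrences of variables, free and bound, and on assignments by $\pi\alpha := \alpha \circ \pi$. The results are again elements of $M$. Indeed, the variables occurring in finitely many given terms, formulae, and assignments have indices below some $d \in M$, and on those variables $\pi$ coincides with the \emph{definable} permutation $\pi_{X \cap [0,d]}$. For $S \subseteq P(M)$, set
\begin{displaymath}
\pi S := \set{(\phi,\alpha) \in P(M)}{(\pi\phi,\pi\alpha) \in S}.
\end{displaymath}

\begin{lemma}[Renaming] \label{lem_renaming}
If $S$ is a regular full satisfaction class, then so is $\pi S$. A variable $v$ is faulty for $\pi S$ iff $\pi v$ is faulty for $S$.
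\end{lemma}

\begin{proof}
Renaming preserves $P(M)$ and $\simeq$, commutes with forming equations and with the connectives, and satisfies
\begin{displaymath}
(\pi t)^{\pi\alpha} = t^{\alpha}, \qquad \pi(Qv\,\psi) = Q(\pi v)\,\pi\psi, \qquad \beta \sim_v \alpha \iff \pi\beta \sim_{\pi v} \pi\alpha.
\end{displaymath}
For definable permutations of variables, these are elementary facts provable in $\PA$. Each instance involves only finitely many elements of $M$ (counting the witnesses in the case of $\simeq$), so they hold for $\pi$ as well.

Hence $\pi S$ inherits regularity and the clauses for equations and connectives from $S$. Since $\beta \mapsto \pi\beta$ is a bijection of the set of all assignments, we also have
\begin{align*}
(\exists v \psi,\alpha) \in \pi S
&\iff (\pi\psi,\gamma) \in S \text{ for some } \gamma \sim_{\pi v} \pi\alpha \\
&\iff (\psi,\beta) \in \pi S \text{ for some } \beta \sim_v \alpha,
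\end{align*}
and likewise for $\forall$. The last claim holds because $\pi\eps_{i,c} = \eps_{j,c}$ whenever $\pi v_i = v_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Enumerate $A$ as $(a_n)_{n<\ell}$, where $\ell \leq \omega$, and choose an increasing cofinal sequence $(b_n)_{n<\omega}$ in $M$. Let
\begin{displaymath}
X := \set{\tuple{a_n,b_n}}{n<\ell}.
\end{displaymath}
As $\tuple{a_n,b_n} \geq b_n$, every bounded part of $X$ is finite, so $X$ is piecewise coded.

Being recursively saturated, $M$ is nonstandard, and it is resplendent by Theorem \ref{th_resplendence}. Take a class $S^*$ as in Lemma \ref{lem_odd} and put $S := \pi_X S^*$. By Lemma \ref{lem_renaming}, $S$ is a regular full satisfaction class, and $v_{2x}$ is faulty for $S$ iff $\pi_X v_{2x}$ has odd index, that is, iff $x \in X$. Therefore
\begin{displaymath}
a \in A \iff (M,S) \models \exists b \, \exists c \ \neg S\bigl(\eps_{2\tuple{a,b},\,c+1}, \emptyset\bigr). \qedhere
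\end{displaymath}
\end{proof}

The model-theoretic consequences drawn in \cite{wcislo} follow in the same way as there.

\begin{corollary}[Wcisło]
A countable recursively saturated $M \models \PA$ has a full satisfaction class $S$ for which $(M,S)$ is pointwise definable, and hence rigid and without proper elementary submodels. Moreover, the expansions of $M$ by full satisfaction classes have continuum many different theories.
\end{corollary}

\begin{proof}
For the first claim, take $A = \set{\tuple{n,m_n}}{n<\omega}$, where $(m_n)_{n<\omega}$ enumerates $M$. For the second, let $A$ range over the subsets of $\omega$ and recall that the defining formula is fixed.
\end{proof}

Wcisło also asks what happens in uncountable models. Neither Lemma \ref{lem_odd} nor Lemma \ref{lem_renaming} assumes countability, so we obtain a partial answer, although not one that covers arbitrary subsets.

\begin{corollary}
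Let $M \models \PA$ be nonstandard and resplendent, of any cardinality. Then each piecewise coded subset of $M$ is definable without parameters from some regular full satisfaction class. If $M$ has countable cofinality, the same holds for each union $\bigcup_{n<\omega} A_n$ of sets definable in $M$ with parameters.
\end{corollary}

\begin{proof}
As above, a piecewise coded $X$ is the set of $x$ such that $v_{2x}$ is faulty for $\pi_X S^*$. If $(b_n)_{n<\omega}$ is increasing and cofinal, then $\bigcup_n A_n$ is the projection of the piecewise coded set $\set{\tuple{a,b_n}}{n<\omega, \ a \in A_n}$.
\end{proof}

\section{Existence of faulty variables} \label{sec_odd}

It remains to prove Lemma \ref{lem_odd}. We prescribe the truth values of the formulae $\eps_{i,c}$ and then run the chain argument of \cite{ev}. In the compactness step, we treat all formulae of a given depth at once, which takes care of regularity.

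\begin{proof}[Proof of Lemma \ref{lem_odd}]
For $N \models \PA$, let $E(N) := \set{\eps_{i,c}}{i,c \in N}$. This set is closed under direct subformulae. Call $S$ \df{good} in $N$ if it is a regular subset of $P(N)$, it is compositional at every formula in $E(N)$, and its faulty variables are exactly those of odd index. Goodness is expressed by a single sentence of $\LPA \cup \{S\}$, and so is being a full satisfaction class. Thus, if $M$ is nonstandard and resplendent, it suffices to find a good full satisfaction class in some elementary extension of $M$.

Let $M_0 := M$ and
\begin{displaymath}
S_0 := P(M) \setminus \set{(\eps_{i,c},\alpha)}{i \text{ is odd and } c \text{ is nonstandard}}.
\end{displaymath}
This set has the right faulty variables. It is compositional on $E(M)$, since $c+1$ is standard iff $c$ is. It is regular, since for $c>0$ the formula $\eps_{i,c}$ contains no free variables and no closed terms, so that $(\eps_{i,c},\alpha) \simeq (\psi,\beta)$ forces $\psi = \eps_{i,c}$. Hence $S_0$ is good.

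We construct a chain $M_0 \preceq M_1 \preceq \ldots$ and sets $S_n$, good in $M_n$, such that with
\begin{displaymath}
D_0 := E(M_0), \qquad D_{n+1} := E(M_{n+1}) \cup \form(M_n),
\end{displaymath}
the following conditions hold:
\begin{itemize}
\item[(a)] In $M_n$, the set $S_n$ is compositional at every formula in $D_n$.
\item[(b)] $S_{n+1}$ and $S_n$ have the same intersection with $D_n \times M_n$.
\end{itemize}
Note that the sets $D_n$ increase and are closed under direct subformulae.

Given $(M_n,S_n)$, we take for $(M_{n+1},S_{n+1})$ any model of the following theory:
\begin{itemize}
\item The elementary diagram of $M_n$, in the language $\LPA$.
\item ``$S$ is good.''
\item For each $(\phi,\alpha) \in D_n \times M_n$, whichever of $S(\phi,\alpha)$ and $\neg S(\phi,\alpha)$ is true of $S_n$.
\item For each $\phi \in \form(M_n)$, ``$S$ is compositional at $\phi$.''
\end{itemize}
To see that the theory is consistent, consider finitely many axioms of the last kind, and let $d_1 < \ldots < d_k$ be the depths of the formulae they concern. The depths may be nonstandard, but $k$ is standard. Define subsets of $P(M_n)$ as follows: $R_0 := S_n$, and $R_j$ agrees with $R_{j-1}^+$ at the formulae of depth $d_j$ and with $R_{j-1}$ at all other formulae. We make three observations.
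\begin{enumerate}
\item $R_k$ is compositional at all formulae of depths $d_1,\ldots,d_k$. Indeed, step $j$ computes each formula of depth $d_j$ from its direct subformulae without changing them, and later steps change only deeper formulae.
\item Each $R_j$ is regular, by Lemma \ref{lem_regular} and induction on $j$.
\item Each $R_j$ agrees with $S_n$ on $D_n$. Indeed, if $R_{j-1}$ does, then $R_{j-1}^+$ agrees with $S_n^+$ on $D_n$, because $D_n$ is closed under direct subformulae; and $S_n^+$ agrees there with $S_n$ by (a).
\end{enumerate}
Since $E(M_n) \subseteq D_n$, the last two observations show that $R_k$ is good. So $(M_n,R_k)$ satisfies the chosen axioms together with all axioms of the first three kinds. By compactness, the theory has a model.

Finally, let
\begin{displaymath}
N := \bigcup_{n<\omega} M_n, \qquad S := \bigcup_{n<\omega} \bigl( S_n \cap (D_n \times M_n) \bigr).
\end{displaymath}
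Then $M_n \preceq N$ for every $n$. The sets $D_n \times M_n$ increase and cover $P(N)$, and by (b), $S$ coincides with $S_n$ on $D_n \times M_n$. An instance of regularity, or of the clause for an equation or a connective, concerns at most three pairs. It therefore holds for $S$, because it holds for $S_n$ when $n$ is large.

Now fix $(\exists v \psi,\alpha) \in P(N)$ and $i \in N$. For all sufficiently large $n$, condition (a) and the goodness of $S_n$ give
\begin{align*}
(\exists v \psi,\alpha) \in S &\iff (\psi,\beta) \in S \text{ for some } \beta \in M_n \text{ with } \beta \sim_v \alpha, \\
i \text{ is odd} &\iff (\eps_{i,c+1},\emptyset) \notin S \text{ for some } c \in M_n.
\end{align*}
Every element of $N$ lies in all but finitely many $M_n$, so both equivalences remain true with $N$ in place of $M_n$. The clause for $\forall$ is checked in the same way, with counterexamples in place of witnesses. Hence $S$ is a good full satisfaction class in $N \succeq M$.
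\end{proof}

\end{document}
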